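# A short proof of measurable equidecomposability in dimension at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabowski, Máthé and Pikhurko proved that, for $n\ge3$, any two bounded measurable subsets of $\mathbb R^n$ with non-empty interiors and equal measure are equidecomposable with measurable pieces. We give a short elementary proof. The expansion it needs comes from Parseval's identity applied to explicit rational reflections, so no spectral gap theorem is used. The matching comes from a direct variational argument. The same matching argument proves the spherical theorem from the classical spectral gap for rotations.

## 1. Introduction

Let $n\ge3$, and let $X$ be $\mathbb R^n$ or the unit sphere $\mathbb S^{n-1}$. Let $G$ be the group of orientation-preserving isometries of $X$. Sets $A,B\subseteq X$ are *equidecomposable* if there are finite partitions $A=\bigsqcup_i A_i$ and $B=\bigsqcup_i\gamma_iA_i$ with $\gamma_i\in G$. "Measurable" means Lebesgue measurable.

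**Theorem.** *Let $A,B\subseteq X$ be bounded measurable sets with non-empty interiors and equal measure. Then $A$ and $B$ are equidecomposable with measurable pieces. After null sets are removed from $A$ and $B$, the pieces can be taken to be Borel.*

This includes Theorems 1 and 2 of [9] and the exact spherical statement in its abstract.

### Previous work

The theorem is due to Grabowski, Máthé and Pikhurko. They announced it with a sketch in [9] and proved it, in a more general form, in [10]. Their proof, the simplest I know of, has four steps in the Euclidean case.

1. Quote the spectral gap for rotations of $\mathbb S^2$. Drinfeld [4] proved this using the Ramanujan conjecture for holomorphic cusp forms. Gamburd, Jakobson and Sarnak [8] gave a more elementary proof.
2. Transfer expansion from spheres to bounded subsets of $\mathbb R^n$, by what [10] calls "lengthy but rather elementary arguments". The local spectral gap theorems of [2, 3] offer other routes.
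3. Obtain an almost everywhere perfect matching by the argument of Lyons and Nazarov [13]. This uses Borel matchings with no short augmenting paths, constructed by Elek and Lippner [6].
4. Repair a null set using the Banach–Tarski theorem.

Recent work on the related Borel Ruziewicz problem [17] also reaches $\mathbb R^n$ through spherical spectral gaps. The circle-squaring methods of [11, 16] use translations only, but require the sets to have small boundaries.

### What is new

The contribution is the proof, which is simpler in two places.

* **Steps 1 and 2 are replaced by one computation** (Section 2). It uses Parseval's identity, the Cauchy–Schwarz inequality, and the bound on the number of roots of a polynomial modulo a prime. It treats all $n\ge3$ at once.
* **Step 3 needs no matchings without short augmenting paths** (Section 4). It suffices to make one improvement of positive measure whose cost is bounded by the decrease of a potential. The Elek–Lippner construction and its Borel colourings are not used.

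Several ideas are borrowed. Playing rotations against translations goes back to Margulis's use of relative property (T) in [15], and Section 2 can be seen as an explicit elementary form of that idea. Proving expansion on the Fourier side of a torus follows Gabber and Galil [7]. Lemma 2 is a variant of Claim 1 in [9]. That expansion gives short augmenting paths is the idea of [13], and the layers we use are familiar from Hopcroft and Karp [12]. Lemma 4 follows the usual proof of Ekeland's principle [5]. Step 4 is as in [10]. Everything we need from these ideas is proved below.

### Quoted results

Beyond textbook analysis and number theory, the Euclidean proof quotes one theorem, and uses it only on a null set.

**(BT)** (Banach–Tarski [1]; see also [19].) *Any two bounded subsets of $X$ with non-empty interiors are equidecomposable, with no restriction on the pieces.*

For the sphere only, we also keep the classical input used in [9, 10]. I do not simplify its proof.

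**(SG)** (Margulis [14], Sullivan [18], Drinfeld [4].) *For $n\ge3$ there are $\gamma_1,\dots,\gamma_k\in SO(n)$ and $\lambda<1$ such that the operator $Pf=\frac1k\sum_i f\circ\gamma_i$ satisfies $\|Pf\|_2\le\lambda\|f\|_2$ for all $f\in L^2(\mathbb S^{n-1})$ of mean zero.*

### Notation

Put $Q=[0,1)^n$ in the Euclidean case and $Q=\mathbb S^{n-1}$ in the spherical case. Let $\mu$ be Lebesgue measure, normalised by $\mu(Q)=1$. We may assume that $A,B\subseteq Q$: in the Euclidean case, apply one similarity to both sets. For a set $S$ of isometries, write $SU=\bigcup_{\gamma\in S}\gamma U$.

## 2. Expansion from rational reflections

**Lemma 1.** *For every $\varepsilon>0$ there is a finite set $S\subseteq G$ such that all measurable $U,V\subseteq Q$ with $SU\cap V=\varnothing$ satisfy*
$$
\mu(U)\mu(V)\le\varepsilon\,(1-\mu(U))(1-\mu(V)).\tag{1}
$$

*Proof for $\mathbb R^n$.*

**The reflections.** Put $d=2n-4$. Choose a prime $p\equiv1\pmod 4$ with $p\ge4d/\varepsilon$, and an integer $\iota$ with $\iota^2\equiv-1\pmod p$. All congruences below are modulo $p$. For $t=1,\dots,p$, let
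$$
s=s(t)=t^2+t^4+\dots+t^{2n-4},
$$
and choose $z_t\in\mathbb Z^n$ with
$$
z_t\equiv\bigl(1-s,\ \iota(1+s),\ 2t,\ 2t^2,\ \dots,\ 2t^{n-2}\bigr).
$$
The first two coordinates show that $z_t\not\equiv0$, while
$$
q_t:=|z_t|^2\equiv(1-s)^2-(1+s)^2+4s=0.
$$
Let $\rho_t$ be the reflection
$$
\rho_tx=x-\frac{2\,(x\cdot z_t)}{q_t}\,z_t .
$$
It is a symmetric matrix equal to its own inverse, and $q_t\rho_t$ has integer entries.

**Their action on frequencies.** Let $E$ be the set of triples $(t,\xi,\eta)$ with $\xi,\eta\in\mathbb Z^n\setminus\{0\}$ and $\eta=\rho_t\xi$. This condition is symmetric in $\xi$ and $\eta$. Let $\nu(\xi)$ be the largest $j$ such that $p^j$ divides every coordinate of $\xi$.

We claim that *for each $\xi$, at most $d$ triples $(t,\xi,\eta)\in E$ have $\nu(\eta)\ge\nu(\xi)$.*

Dividing $\xi$ and $\eta$ by $p^{\nu(\xi)}$ keeps both vectors integral, so we may assume $\xi\not\equiv0$. For any such triple,
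$$
2(\xi\cdot z_t)\,z_t=q_t(\xi-\eta)\equiv0.
$$
Since $z_t\not\equiv0$, it follows that
$$
0\equiv\xi\cdot z_t\equiv(\xi_1+\iota\xi_2)+2\xi_3t+\dots+2\xi_nt^{n-2}+(\iota\xi_2-\xi_1)\,s(t).
$$
As $n\ge3$, the polynomials $1,t,\dots,t^{n-2},s(t)$ have distinct degrees. Their coefficients above do not all vanish modulo $p$, because $\xi\not\equiv0$. So $t$ is a root of a fixed non-zero polynomial over $\mathbb F_p$ of degree at most $d$. This proves the claim.

Thus, among the triples with $\nu(\eta)\ge\nu(\xi)$, each $\xi$ occurs at most $d$ times. Each $\eta$ occurs at most $p$ times, since $t$ and $\eta$ determine $\xi$. Among the remaining triples, the same holds with $\xi$ and $\eta$ exchanged. Applying Cauchy–Schwarz to each of these two classes gives
$$
\sum_{(t,\xi,\eta)\in E}|\alpha(\xi)|\,|\beta(\eta)|\le2\sqrt{dp}\;\|\alpha\|_2\|\beta\|_2
\qquad\text{for }\alpha,\beta\in\ell^2(\mathbb Z^n\setminus\{0\}).\tag{2}
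$$

**Parseval's identity.** Let $S_0$ consist of the isometries
$$
x\mapsto\rho_tx+c,\qquad 1\le t\le p,\quad c\in\mathbb Z^n+\rho_t\mathbb Z^n,\quad |c|\le2\sqrt n .
$$
This set is finite, because $q_tc\in\mathbb Z^n$. Suppose that $S_0U\cap V=\varnothing$, and put $u=\mu(U)$ and $v=\mu(V)$. Let $f$ and $g$ be the indicator functions of the periodic sets $U+\mathbb Z^n$ and $V+\mathbb Z^n$.

Then $f(x)g(\rho_tx)=0$ for all $x$ and $t$. Otherwise there would be $y\in U$ and $y'\in V$ with $x-y\in\mathbb Z^n$ and $\rho_tx-y'\in\mathbb Z^n$. The vector $c=y'-\rho_ty$ would lie in $\mathbb Z^n+\rho_t\mathbb Z^n$ and have length at most $2\sqrt n$, giving $y'\in S_0U$.

Hence the two $\mathbb Z^n$-periodic functions
$$
f(q_tx)=\sum_{\xi\in\mathbb Z^n}\hat f(\xi)\,e^{2\pi i\,(q_t\xi)\cdot x},
\qquad
g(q_t\rho_tx)=\sum_{\eta\in\mathbb Z^n}\hat g(\eta)\,e^{2\pi i\,(q_t\rho_t\eta)\cdot x}
$$
are orthogonal in $L^2(Q)$. Their frequencies coincide exactly when $\eta=\rho_t\xi$, and their constant terms are $u$ and $v$. Parseval's identity, summed over $t$, gives
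$$
0=p\,uv+\sum_{(t,\xi,\eta)\in E}\hat f(\xi)\,\overline{\hat g(\eta)}.
$$
Also $\sum_{\xi\ne0}|\hat f(\xi)|^2=u(1-u)$ and $\sum_{\eta\ne0}|\hat g(\eta)|^2=v(1-v)$. So (2) yields
$$
p\,uv\le2\sqrt{dp}\,\sqrt{u(1-u)\,v(1-v)}.
$$
Therefore $uv\le\frac{4d}{p}(1-u)(1-v)$, which gives (1) for $S_0$.

The elements of $S_0$ reverse orientation. Let $\sigma$ exchange the first two coordinates, and put $S=S_0\sigma\subseteq G$. Since $\sigma Q=Q$, applying the result to $\sigma U$ and $V$ gives (1) for $S$. ∎

*Proof for $\mathbb S^{n-1}$.* In (SG), choose $\ell$ with $\lambda^{2\ell}\le\varepsilon$. Let $S$ consist of all products of $\ell$ of the rotations $\gamma_i$. If $SU\cap V=\varnothing$, then $P^\ell1_V$ vanishes on $U$. With $u=\mu(U)$ and $v=\mu(V)$, we get
$$
uv=\bigl|\langle1_U-u,\ P^\ell(1_V-v)\rangle\bigr|\le\lambda^\ell\sqrt{u(1-u)\,v(1-v)},
$$
which gives (1). ∎

From here on, the two cases are treated together.

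## 3. Expansion from $A$ to $B$

Put $a=\mu(A)=\mu(B)>0$ and $m=\mu/a$, so that $m(A)=m(B)=1$.

**Lemma 2.** *There is a finite set $R\subseteq G$ such that, for every measurable $U\subseteq A$ of positive measure, the set $N(U):=RU\cap B$ has positive measure and*
$$
\frac1{m(N(U))}-1\le\frac12\left(\frac1{m(U)}-1\right).\tag{3}
$$

*Proof.* The closure of $Q$ is compact, and $A$ and $B$ have non-empty interiors. So there is a finite set $T\subseteq G$, containing the identity, with $Q\subseteq T^{-1}A$ and $Q\subseteq T^{-1}B$. Take $S$ from Lemma 1 with $\varepsilon=a/(4|T|)$, and put $R=TS\cup(TS)^{-1}$.

Let $U\subseteq A$ and $V\subseteq B$ be measurable with $RU\cap V=\varnothing$. Put $u=m(U)$ and $v=m(V)$. We show that
$$
2uv\le(1-u)(1-v).\tag{4}
$$
Since $R=R^{-1}$, the roles of $(A,U)$ and $(B,V)$ are symmetric, so we may assume $u\le v$.

Let $W=SU\cap Q$. Each point of $W$ is sent into $B$ by some element of $T$. Its image lies in $RU$, and hence in $B\setminus V$. Thus $\mu(W)\le|T|\,a(1-v)$. Since $V\subseteq Q\setminus W$, Lemma 1 applied to $U$ and $Q\setminus W$ gives
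$$
a^2uv\le\mu(U)\,\mu(Q\setminus W)\le\varepsilon\,\mu(W)\le\tfrac14a^2(1-v).
$$
In particular $u^2\le uv\le\frac14$, so $u\le\frac12$. Hence $2uv\le\frac12(1-v)\le(1-u)(1-v)$, proving (4).

Now take $V=B\setminus N(U)$ and put $w=m(N(U))$. Then (4) reads $2u(1-w)\le(1-u)w$. If $u>0$, this forces $w>0$, and division by $2uw$ gives (3). ∎

## 4. The matching

A *matching* is an injection $\varphi\colon D\to B$, where $D\subseteq A$, together with a partition of $D$ into measurable sets $D_\gamma$ $(\gamma\in R)$ such that $\varphi=\gamma$ on $D_\gamma$. Points of $D_\gamma$ have *label* $\gamma$, and points of $A\setminus D$ have label $*$.

A matching preserves measure, so we may define
$$
\delta(\varphi)=m(A\setminus D)=m(B\setminus\varphi(D)),\qquad
\Phi(\varphi)=12\sqrt{\delta(\varphi)}.
$$
Let $\operatorname{dist}(\varphi,\psi)$ be the $m$-measure of the set of points whose labels in $\varphi$ and $\psi$ differ. Write
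$$
\varphi\preceq\psi\quad\text{if}\quad\operatorname{dist}(\varphi,\psi)\le\Phi(\varphi)-\Phi(\psi).
$$
This relation is reflexive, and it is transitive by the triangle inequality.

**Lemma 3.** *If $\delta(\varphi)>0$, there is a matching $\psi\succeq\varphi$ with $\Phi(\psi)<\Phi(\varphi)$.*

*Proof.* Write $\delta=\delta(\varphi)$ and $F=B\setminus\varphi(D)$. Define measurable sets
$$
U_{-1}=\varnothing,\qquad U_0=A\setminus D,\qquad U_{j+1}=U_j\cup\varphi^{-1}(N(U_j))\quad(j\ge0).
$$

**Reaching $F$.** Suppose that $k\ge1$ and that $N(U_j)\cap F$ is null for all $j<k$. Then $m(U_{j+1})\ge m(N(U_j))$ for these $j$, and $m(N(U_{k-1}))\le1-\delta$. Applying (3) $k$ times gives
$$
\delta\le\frac1{m(N(U_{k-1}))}-1\le2^{-k}\Bigl(\frac1\delta-1\Bigr)\le\frac{2^{-k}}{\delta}.
$$
So there is a least $k\ge0$ for which $N(U_k)\cap F$ has positive measure, and it satisfies
$$
2^k\le\delta^{-2}.\tag{5}
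$$

**Tracing back.** The layers $L_j=U_j\setminus U_{j-1}$ are pairwise disjoint. By minimality of $k$, the set $N(L_k)\cap F$ has positive measure. If $j\ge0$ and $x\in L_{j+1}$, then $\varphi(x)\in N(U_j)\setminus N(U_{j-1})\subseteq N(L_j)$. So for every $y\in N(L_k)\cap F$ there are $x_j\in L_j$ and $\gamma_j\in R$, for $0\le j\le k$, with
$$
x_k=\gamma_k^{-1}y,\qquad x_j=\gamma_j^{-1}\varphi(x_{j+1})\quad(0\le j<k).
$$
For a fixed sequence $(\gamma_0,\dots,\gamma_k)$, these formulas express each $x_j$ as the image of $y$ under a measure-preserving partial injection. In particular, the set $Y$ of points $y\in N(L_k)\cap F$ that admit this sequence is measurable.

There are finitely many sequences, so we can fix one with $h:=m(Y)>0$. Let $P_j\subseteq L_j$ be the set of corresponding points $x_j$. The sets $P_0,\dots,P_k$ are pairwise disjoint, each has measure $h$, and
$$
\gamma_jP_j=\varphi(P_{j+1})\quad(0\le j<k),\qquad\gamma_kP_k=Y\subseteq F.
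$$

**Augmenting.** Define $\psi$ to be $\gamma_j$ on $P_j$, for $0\le j\le k$, and keep all other labels of $\varphi$. The last display shows that $\psi$ is injective. Its domain is $D\sqcup P_0$, so $\delta(\psi)=\delta-h$.

Since $2^{k/4}\ge(7/6)^k\ge(k+1)/6$, inequality (5) gives $k+1\le6/\sqrt\delta$. Therefore
$$
\operatorname{dist}(\varphi,\psi)\le(k+1)h\le\frac{6h}{\sqrt\delta}
\le\frac{12h}{\sqrt\delta+\sqrt{\delta-h}}=\Phi(\varphi)-\Phi(\psi).
$$
Thus $\psi\succeq\varphi$ and $\Phi(\psi)<\Phi(\varphi)$. ∎

**Lemma 4.** *There is a matching $\varphi$ with $\delta(\varphi)=0$.*

*Proof.* Start with the empty matching $\varphi_0$. Choose $\varphi_{i+1}\succeq\varphi_i$ with
$$
\Phi(\varphi_{i+1})\le2^{-i}+\inf\{\Phi(\psi):\psi\succeq\varphi_i\}.\tag{6}
$$
By telescoping, $\sum_i\operatorname{dist}(\varphi_i,\varphi_{i+1})\le12$. By the Borel–Cantelli lemma, the label of almost every point is eventually constant. Give these points their eventual labels, and give all other points the label $*$. This defines a matching $\varphi$: it is injective because any two points of its domain have their eventual labels in a common $\varphi_i$.

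We have $\operatorname{dist}(\varphi_i,\varphi)\to0$, and hence $\Phi(\varphi_i)\to\Phi(\varphi)$. Letting $j\to\infty$ in $\varphi_i\preceq\varphi_j$ gives $\varphi_i\preceq\varphi$ for all $i$.

If $\psi\succeq\varphi$, then $\psi\succeq\varphi_i$ for all $i$, so $\Phi(\psi)\ge\Phi(\varphi_{i+1})-2^{-i}$ by (6). In the limit, $\Phi(\psi)\ge\Phi(\varphi)$. Lemma 3 now forces $\delta(\varphi)=0$. ∎

## 5. Proof of the theorem

Let $\varphi\colon D\to B$ be the matching from Lemma 4. The sets $A\setminus D$ and $B\setminus\varphi(D)$ are null. Replacing each $D_\gamma$ by a Borel subset of the same measure proves the second assertion of the theorem.

For the first assertion, let $\theta\colon A\to B$ be the bijection given by an equidecomposition from (BT). Let $\Gamma$ be the countable group generated by $R$ and the finitely many isometries used by $\theta$. Then
$$
Z=\Gamma\bigl((A\setminus D)\cup(B\setminus\varphi(D))\bigr)
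$$
is a $\Gamma$-invariant null set.

Both $\varphi$ and $\theta$ keep each point in its $\Gamma$-orbit. Hence $\varphi$ maps $A\setminus Z$ bijectively onto $B\setminus Z$, and $\theta$ maps $A\cap Z$ bijectively onto $B\cap Z$. Together they give an equidecomposition of $A$ and $B$. Its pieces are the measurable sets $D_\gamma\setminus Z$ and finitely many subsets of $Z$, which are measurable because they are null. ∎

**Remark (number of pieces).** The Euclidean proof gives explicit bounds. Let $n=3$, let $A$ be the open ball inscribed in $Q$, and let $B$ be the concentric axis-parallel cube of the same volume $\pi/6$. Both contain the concentric axis-parallel cube of side $\frac12$, so $T$ can consist of the identity and eight translations. Then $\varepsilon=\pi/216$, and $p=557$ suffices.

Choose the coordinates of $z_t$ in $[-278,278]$. The group $\mathbb Z^3+\rho_t\mathbb Z^3$ lies in $\mathbb Z^3+\mathbb Z z_t/q_t$, so it consists of at most $q_t\le3\cdot278^2$ cosets of $\mathbb Z^3$. Each coset contains at most $7^3$ vectors of length at most $2\sqrt3$. Hence
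$$
|R|\le2\cdot9\cdot557\cdot3\cdot278^2\cdot7^3<10^{12}.
$$
So, up to null sets, a ball and a cube of equal volume are equidecomposable with fewer than $10^{12}$ Borel pieces. The exact version adds the pieces of one Banach–Tarski equidecomposition. For comparison, the estimate in [10, §1.1] for a measurable equidecomposition of a ball and a cube is $20^{10^{10}}$.

## References

1. S. Banach and A. Tarski, *Sur la décomposition des ensembles de points en parties respectivement congruentes*, Fund. Math. 6 (1924), 244–277.
2. R. Boutonnet and A. Ioana, *Local spectral gap in the group of Euclidean isometries*, Int. Math. Res. Not. (2020), no. 2, 466–486.
3. R. Boutonnet, A. Ioana and A. Salehi Golsefidy, *Local spectral gap in simple Lie groups and applications*, Invent. Math. 208 (2017), 715–802.
4. V. G. Drinfeld, *Finitely-additive measures on $S^2$ and $S^3$, invariant with respect to rotations*, Funktsional. Anal. i Prilozhen. 18 (1984), no. 3, 77.
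5. I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974), 324–353.
6. G. Elek and G. Lippner, *Borel oracles. An analytical approach to constant-time algorithms*, Proc. Amer. Math. Soc. 138 (2010), 2939–2947.
7. O. Gabber and Z. Galil, *Explicit constructions of linear-sized superconcentrators*, J. Comput. System Sci. 22 (1981), 407–420.
8. A. Gamburd, D. Jakobson and P. Sarnak, *Spectra of elements in the group ring of SU(2)*, J. Eur. Math. Soc. 1 (1999), 51–85.
9. Ł. Grabowski, A. Máthé and O. Pikhurko, *Measurable equidecompositions via combinatorics and group theory*, arXiv preprint, August 2014.
10. Ł. Grabowski, A. Máthé and O. Pikhurko, *Measurable equidecompositions for group actions with an expansion property*, J. Eur. Math. Soc. 24 (2022); arXiv:1601.02958.
11. Ł. Grabowski, A. Máthé and O. Pikhurko, *Measurable circle squaring*, Ann. of Math. 185 (2017), 671–710.
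12. J. E. Hopcroft and R. M. Karp, *An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs*, SIAM J. Comput. 2 (1973), 225–231.
13. R. Lyons and F. Nazarov, *Perfect matchings as IID factors on non-amenable groups*, European J. Combin. 32 (2011), 1115–1125.
14. G. A. Margulis, *Some remarks on invariant means*, Monatsh. Math. 90 (1980), 233–235.
15. G. A. Margulis, *Finitely-additive invariant measures on Euclidean spaces*, Ergodic Theory Dynam. Systems 2 (1982), 383–396.
16. A. Marks and S. Unger, *Borel circle squaring*, Ann. of Math. 186 (2017), 581–605.
17. K. Slutsky, *The Borel Ruziewicz problem*, arXiv:2611.24066 (2026).
18. D. Sullivan, *For $n>3$ there is only one finitely additive rotationally invariant measure on the $n$-sphere defined on all Lebesgue measurable subsets*, Bull. Amer. Math. Soc. 4 (1981), 121–123.
19. G. Tomkowicz and S. Wagon, *The Banach–Tarski Paradox*, 2nd ed., Cambridge University Press, 2016.
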